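\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short existence proof for the 2D critical Dirac equation]{A short existence proof for the 2D critical Dirac equation with Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Borrelli's theorem that the massive Dirac equation in the plane, with nonlinearity $|\psi|^2\psi$, has a smooth, exponentially decaying stationary solution. The proof is by shooting. Large initial data, which are the difficult case at the critical exponent, are handled by a Pohozaev identity that forces the ratio of the two radial components to increase. No asymptotic expansion or concentration-compactness argument is needed. The proof applies to every frequency in the spectral gap.
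\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The dispersion surfaces of a Schr\"odinger operator with a honeycomb potential generically meet in cones \cite{FW}. Waves concentrated near such a point are described by a two-dimensional Dirac operator $\D$, and a perturbation that opens a gap adds a mass term. In optics and in Bose--Einstein condensates there is also a cubic self-interaction. In the focusing case this leads to the model
\[
i\partial_t\Psi=(\D+m\sigma_3)\Psi-|\Psi|^2\Psi,\qquad m>0;
\]
see \cite{B17} for the physical background. Its standing waves $\Psi=e^{-i\omega t}\psi(x)$ correspond to solutions of
\begin{equation}\label{equation}
(\D+m\sigma_3-\omega)\psi=|\psi|^2\psi\qquad\text{on }\R^2 .
\end{equation}

Borrelli \cite[Theorem 1]{B17} proved that \eqref{equation} has a nontrivial smooth solution with exponential decay whenever $0<\omega<m$. The purpose of this paper is to give a simpler proof. We obtain the result in the following form.

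\begin{thm}\label{main}
Let $-m<\omega<m$. Then \eqref{equation} has a solution $\psi\in C^\infty(\R^2,\C^2)$ such that, for some $C>0$,
\[
0<|\psi(x)|\leq Ce^{-\sqrt{m^2-\omega^2}\,|x|}\qquad\text{for all }x\in\R^2 .
\]
\end{thm}

\begin{remark}
The solution is of the same kind as the one in \cite{B17}: it has the form \eqref{ansatz} below, and both radial components are positive on $(0,+\infty)$. The decay rate obtained in \cite{B17} is $(m-\omega)/2$.
\end{remark}

\section{Preliminaries}

We write $\D=-i(\sigma_1\partial_1+\sigma_2\partial_2)$, where
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $\D^2=-\Delta$, and $(-m,m)$ is the gap in the spectrum of $\D+m\sigma_3$.

Apart from the basic theory of ordinary differential equations, we use only interior regularity for the Laplacian \cite[Chapter 4]{GT}. For $0<\alpha<1$ and integers $k\geq0$, it states that
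\begin{equation}\label{regularity}
\Delta f\in L^\infty_{\rm loc}\ \Longrightarrow\ f\in C^{1,\alpha}_{\rm loc},
\qquad
\Delta f\in C^{k,\alpha}_{\rm loc}\ \Longrightarrow\ f\in C^{k+2,\alpha}_{\rm loc}.
\end{equation}

The cubic term in \eqref{equation} is critical for the embedding $H^{1/2}(\R^2)\hookrightarrow L^4(\R^2)$. As a result, approximate solutions may concentrate into \emph{bubbles}, which solve the scale-invariant equation $\D\varphi=|\varphi|^2\varphi$. In a shooting argument, large initial data produce a bubble after rescaling. The bubble has no node, so convergence to it does not by itself tell on which side the shot misses.

In \cite{B17} this is settled by expanding the rescaled solution around the bubble. The first correction grows logarithmically, and the remainder is estimated on intervals whose length tends to infinity. The shooting step there also uses a comparison with an autonomous Hamiltonian flow at infinity, and a lemma controlling the number of nodes near a decaying solution. An extension to other cubic terms is indicated in \cite{B18}.

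Variational approaches appeared later. In \cite{B21}, localized solutions with nonzero vorticity are obtained for all $|\omega|<m$ from a dual functional and an analysis of its Palais--Smale sequences. Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} give an independent existence proof through optimal potentials for a Keller inequality, using the Birman--Schwinger principle and concentration-compactness.

We take from \cite{B17} the radial ansatz, the decreasing energy, the rescaling and the explicit bubble. Shooting for Dirac equations goes back to Cazenave and V\'azquez \cite{CV}, and our argument with two open sets follows the scheme of Berestycki, Lions and Peletier \cite{BLP}. Pohozaev identities for Dirac equations are well known (see e.g.\ \cite{ES}). For scalar equations, the sign of a Pohozaev function is a classical tool for classifying radial solutions (see e.g.\ \cite{KYY}).

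Our contribution is the way such an identity is used in Section \ref{large}. It expresses the Wronskian of the two components as a square plus the integral of the mass term. On the bubble this integral diverges logarithmically to $+\infty$, much as in the four-dimensional Brezis--Nirenberg problem \cite{BN}. Hence it is positive at a \emph{fixed} radius, and the identity then keeps it positive. Continuous dependence on one compact interval thus replaces the expansion.

\section{Existence by shooting}

Set
\[
a=m-\omega>0,\qquad b=m+\omega>0 .
\]
For a parameter $\eps>0$ to be chosen, we look for a solution of the form
\begin{equation}\label{ansatz}
\psi(x)=\frac1{\sqrt\eps}\begin{pmatrix}v(r)\\ iu(r)e^{i\vartheta}\end{pmatrix},
\qquad x=\eps r(\cos\vartheta,\sin\vartheta),
\end{equation}
with $u,v$ real. Throughout, a dot denotes $d/dr$, and
\[
\rho=u^2+v^2,\qquad q=bu^2-av^2 .
\]
Since $\partial_1\pm i\partial_2=\eps^{-1}e^{\pm i\vartheta}(\partial_r\pm ir^{-1}\partial_\vartheta)$, equation \eqref{equation} is equivalent, for $x\neq0$, to
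\begin{equation}\label{radial}
\left\{\begin{aligned}
\dot u+\frac ur&=(\rho-\eps a)v,\\
\dot v&=-(\rho+\eps b)u .
\end{aligned}\right.
\end{equation}
We fix the initial values
\begin{equation}\label{initial}
u(0)=0,\qquad v(0)=1
\end{equation}
and shoot in $\eps$. As $|\psi(0)|=\eps^{-1/2}$, large data correspond to small $\eps$. Note that \eqref{radial} also makes sense for $\eps=0$.

The energy
\[
H=\frac{\rho^2}{4}+\frac{\eps q}{2}
\]
satisfies $\partial_uH=-\dot v$ and $\partial_vH=\dot u+u/r$ along solutions. Therefore
\begin{equation}\label{energy}
\dot H=\frac{u\dot v}{r}=-(\rho+\eps b)\frac{u^2}{r}\leq0 .
\end{equation}

\begin{lemma}\label{existence}
For each $\eps\geq0$, problem \eqref{radial}--\eqref{initial} has a unique solution $(u,v)\in C^1([0,+\infty),\R^2)$. The functions $v$ and $w:=u/r$, with $w(0):=(1-\eps a)/2$, are jointly continuous in $(\eps,r)\in[0,+\infty)^2$.
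\end{lemma}

\begin{proof}
The problem is equivalent to the Volterra system
\[
u(r)=\int_0^r\frac sr\,(\rho-\eps a)v\,ds,\qquad
v(r)=1-\int_0^r(\rho+\eps b)u\,ds .
\]
Since $0\leq s/r\leq1$ and the nonlinearities are polynomial, the contraction principle gives a unique continuous solution near $r=0$. For $r>0$ the system \eqref{radial} is regular, and \eqref{energy} gives $\rho^2-2\eps a\rho\leq4H\leq1$. So the solution is global and bounded, uniformly for $\eps$ in bounded sets.

For $\eps,\eps'$ in such a set, the distance $d(r)$ between the two solutions satisfies $d(r)\leq C\int_0^r(d(s)+|\eps-\eps'|)\,ds$. By Gronwall's lemma, $u$ and $v$ are jointly continuous. Hence so is
\[
w(r)=\int_0^1t\,\big[(\rho-\eps a)v\big](tr)\,dt ,
\]
and \eqref{radial} shows that $\dot u$ and $\dot v$ are continuous up to $r=0$.
\end{proof}

\subsection{The shooting sets}

Let $J=(0,1/a)$. For $\eps\in J$, both $w$ and $v$ are positive at $r=0$. We sort the parameters according to which of the two changes sign first.

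\begin{definition}
We set
\begin{align*}
A&=\{\eps\in J:\ \text{for some $R>0$, $w(R)<0$ and $v>0$ on $[0,R]$}\},\\
B&=\{\eps\in J:\ \text{for some $R>0$, $v(R)<0$ and $w>0$ on $[0,R]$}\},\\
I&=\{\eps\in J:\ \text{$w>0$ and $v>0$ on $[0,+\infty)$}\}.
\end{align*}
\end{definition}

Our goal is to show that $I\neq\emptyset$, because positivity alone implies decay.

\begin{lemma}\label{decay}
If $\eps\in I$, there is $C>0$ such that $u(r)+v(r)\leq Ce^{-\eps\sqrt{ab}\,r}$ for all $r\geq0$.
\end{lemma}

\begin{proof}
The function $\rho$ decreases, since $\dot\rho=-2u^2/r-2\eps(a+b)uv$. If $\rho\geq\eps a$ everywhere, then $ru$ is nondecreasing by the first equation in \eqref{radial}. The second then gives $\dot v\leq-\eps b\,u(1)/r$ for $r\geq1$, which contradicts $v>0$. Hence $\rho-\eps a$ has a negative limit.

The function $z=\sqrt b\,u+\sqrt a\,v$ satisfies
\[
\dot z\leq\sqrt b\,(\rho-\eps a)v-\eps b\sqrt a\,u\leq\sqrt{b/a}\;(\rho-\eps a)\,z .
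\]
So $z$ decays exponentially, and in particular $\rho$ is integrable. Integrating the same inequality now yields
\[
z(r)\leq z(0)\exp\Big(\sqrt{b/a}\int_0^{\infty}\rho\,ds\Big)\,e^{-\eps\sqrt{ab}\,r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sets}
The following properties hold:
\begin{enumerate}
\item $A$ and $B$ are open and disjoint;
\item $J=A\cup B\cup I$;
\item $B\subseteq(0,\frac1{2a})$, so that $B\neq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets are disjoint by definition, and open by Lemma \ref{existence}.

(2) Let $\eps\in J\setminus I$, and let $T>0$ be the first zero of $wv$. The points $(0,0)$ and $(0,\sqrt{\eps a})$ are constant solutions of \eqref{radial}, different from the initial value $(0,1)$. By uniqueness on $r>0$, the point $(u(T),v(T))$ is neither of them.

If $v(T)=0$, it follows that $u(T)>0$ and $\dot v(T)<0$, so $\eps\in B$. Otherwise $u(T)=0<v(T)$ and $\dot u(T)=(v(T)^2-\eps a)v(T)\neq0$. Then $u$ changes sign at $T$, so $\eps\in A$.

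(3) If $\eps\in B$, there is $T>0$ with $v(T)=0<u(T)$. By \eqref{energy},
\[
0<H(T)\leq H(0)=\frac{1-2\eps a}{4}.\qedhere
\]
\end{proof}

It remains to show that $A\neq J$.

\subsection{Large initial data}\label{large}

We begin with the Pohozaev identity, written as a formula for the Wronskian.

\begin{lemma}\label{identity}
Let $Q(r)=\int_0^rq(s)\,s\,ds$. Then
\begin{equation}\label{wronskian}
r^2(\dot uv-u\dot v)=\frac{r^2\rho^2}{2}+\eps Q(r).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the equations in \eqref{radial} by $v$ and $-u$ respectively and adding, we get
\begin{equation}\label{cross}
\dot uv-u\dot v+\frac{uv}{r}=\rho^2+\eps q .
\end{equation}
Together with $r\dot H=u\dot v$, this gives
\[
\frac{d}{dr}\big(2r^2H-ruv\big)
=r\Big(4H-\dot uv+u\dot v-\frac{uv}{r}\Big)=\eps rq .
\]
Integrating from $0$, we find
\begin{equation}\label{pohozaev}
\eps Q=2r^2H-ruv=r^2\Big(\rho^2+\eps q-\frac{uv}{r}\Big)-\frac{r^2\rho^2}{2}.
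\end{equation}
By \eqref{cross}, the last bracket equals $\dot uv-u\dot v$.
\end{proof}

\begin{lemma}\label{small}
If $\eps>0$ is small enough, then $\eps\notin A$.
\end{lemma}

\begin{proof}
For $\eps=0$, the solution of \eqref{radial}--\eqref{initial} is the bubble
\[
u_0(r)=\frac{2r}{4+r^2},\qquad v_0(r)=\frac{4}{4+r^2}.
\]
Indeed, $\rho_0=v_0$, $\dot u_0+u_0/r=v_0^2$ and $\dot v_0=-u_0v_0$. As $r\to+\infty$,
\[
q_0(r)=\frac{4br^2-16a}{(4+r^2)^2}\sim\frac{4b}{r^2},
\qquad\text{hence}\qquad Q_0(r)\to+\infty .
\]
Fix $R>0$ with $q_0(R)>0$ and $Q_0(R)>0$. By Lemma \ref{existence}, for all small $\eps>0$ we have
\begin{equation}\label{start}
w>0\ \text{ on }[0,R],\qquad q(R)>0,\qquad Q(R)>0 .
\end{equation}

Suppose that such an $\eps$ belongs to $A$. Then there is $T>R$ with $u(T)=0$ and $v>0$ on $[0,T]$. As $q(T)<0$, the function $q$ has a first zero $R_1$ in $(R,T)$. On $[R,R_1]$ we have $q\geq0$, and therefore $Q\geq Q(R)>0$. By \eqref{wronskian}, the ratio $u/v$ increases on this interval. It is positive at $R$, so
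\[
\frac{q}{v^2}=b\Big(\frac uv\Big)^2-a
\]
increases on $[R,R_1]$ as well. This contradicts $q(R)>0=q(R_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sets} and \ref{small}, $A$ and $B$ are disjoint open subsets of the interval $J$, and neither is all of $J$. Since $J$ is connected, they do not cover it. Hence there exists $\eps\in I$. Define $\psi$ by \eqref{ansatz}. It vanishes nowhere and solves \eqref{equation} for $x\neq0$. Since $|x|=\eps r$ and $ab=m^2-\omega^2$, Lemma \ref{decay} gives the stated decay.

Finally, $\psi$ is continuous, and $|\nabla\psi|\leq C(|\dot u|+|\dot v|+|w|)$ for $x\neq0$. So $\psi$ is locally Lipschitz on $\R^2$, and \eqref{equation} holds on all of $\R^2$ in the sense of distributions. Applying $\D$, we obtain
\[
-\Delta\psi=\D\big(|\psi|^2\psi+\omega\psi-m\sigma_3\psi\big).
\]
The right-hand side is locally bounded, and it belongs to $C^{k,\alpha}_{\rm loc}$ whenever $\psi\in C^{k+1,\alpha}_{\rm loc}$. By \eqref{regularity} and induction, $\psi$ is smooth.
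\end{proof}

\begin{remark}
The expansion in \cite[Section 2.2]{B17} serves to show that $v$ has a node for all large data. We did not need this fact, but it follows at once. If some $\eps\in I$ satisfied \eqref{start}, the proof of Lemma \ref{small} would give $q>0$ and $Q\geq Q(R)>0$ on $[R,+\infty)$. However, $Q(r)\to0$ by \eqref{pohozaev} and Lemma \ref{decay}. Hence every sufficiently small $\eps>0$ lies in $B$.
\end{remark}

\end{document}
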